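# Determinant and Integral Formulae for the Solutions of the $sl_N$ Knizhnik–Zamolodchikov Equation at Level Zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakayashiki's determinant formula for the level zero $sl_N$ KZ equation is extended from the vector representation to arbitrary tensor products of hook representations and their duals. This includes all fundamental representations. For $N\ge3$ we determine the exact dimension of the span of these solutions. For tensor powers of the vector representation we give a basis of all solutions by convergent integrals. We also show that Nakayashiki's solutions span exactly those singlet solutions which are algebraic over periods of smooth projective varieties.

## 0 Introduction

In [N] Nakayashiki generalized Smirnov's $sl_2$ formula [S]. He proved that certain determinants of periods of the curve $s^N=\prod(z-\lambda_j)$ solve the level zero Knizhnik–Zamolodchikov (KZ) equation with values in the singlets of $V^{\otimes Nm}$, where $V$ is the vector representation of $sl_N$. Our aim is to extend this theorem to other representations, and to determine which solutions it produces and which it misses.

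Three points were left open in [N]. The dimension of the span was only bounded above, by $\binom{Nm-2}{m-1}$. This bound shows that solutions are missing when $N\ge3$ and $m\ge2$, and their construction was posed as a problem. Finally, the determinant had no explanation in representation theory.

For $N=2$ the picture is now well understood; see [NPT], [BFM, §12] and [BMV]. For $N\geq3$, Takeyama [T] derived Smirnov's singlet formula for the qKZ equation from general hypergeometric integrals, following a note of Nakayashiki on the differential case. At every rational level the KZ system has a cohomological realization [SV], [Loo], [BBM], [BFM]. Felder and Veselov [FV] gave an explicit basis of solutions in $V^{\otimes n}$ when $1/(\text{level}+N)$ is an integer, which excludes level zero.

Our results are as follows.

- The determinant formula holds for all products of fundamental representations (Theorem 1). A formula in minors of a period matrix holds for all products of hook representations and their duals (Theorem 2).
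- For $N\ge3$ these formulae embed a full exterior power of the homology of a cyclic cover in the solution space (Theorem 3). In particular, Nakayashiki's bound is an equality.
- All solutions in $V^{\otimes n}$, including the missing ones, are given by explicit convergent integrals (Theorem 4).
- No other nontrivial representation can be inserted next to $V^{\otimes n}$ in a formula of the type of Theorem 2 (Theorem 5). No missing singlet solution is algebraic over periods of smooth projective varieties (Corollary).

The monodromy on $V^{\otimes n}$ is known to be a Specht module [GGOR, §6], and homomorphisms between hook Specht modules and other Specht modules were classified by Loubert [Lou]. Parts (1) and (2) of Theorem 5 thus rest on known Hecke algebra theory. What we add is their explicit realization.

The proof of the determinant formulae uses the free field mechanism of level-rank duality (compare [NT]). The partner of $sl_N$ at level zero is $gl(1|1)$, whose KZ equation is free (compare [RS]). This accounts for the determinant.

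Sections 1 and 2 state the results. Theorems 1 and 2 are proved in section 3, Theorem 3 in section 4, and the remaining statements in section 5.

## 1 Integral Formulas

Let $N\ge2$ and $V=\bigoplus_{\alpha=1}^N\mathbf Cv_\alpha$. The level zero equation for a function with values in $V_1\otimes\cdots\otimes V_n$ is
$$
N\frac{\partial f}{\partial\lambda_i}=\sum_{j\ne i}\frac{\Omega_{ij}}{\lambda_i-\lambda_j}f,\qquad 
\Omega=\sum_{\alpha,\beta}e_{\alpha\beta}\otimes e_{\beta\alpha}-\frac1N I\otimes I. \tag{1}
$$
A solution with values in the $sl_N$ invariants is called a *singlet* solution.

Given nonzero integers $c_j$ with $\sum c_j=Nm$ and $m\in\mathbf Z_{\ge0}$, put
$$
\Phi(z)=\prod_j(z-\lambda_j)^{c_j/N},\qquad \omega_j=\frac{\Phi\,dz}{z-\lambda_j}.
$$
A *cycle* is a finite linear combination of paths in $\mathbf C\setminus\{\lambda_1,\dots,\lambda_n\}$, each carrying a branch of $\Phi$, whose boundary cancels. Paths are also allowed to end at the $\lambda_j$ with $c_j>0$. We identify two cycles if they give the same integrals of all $\omega_j$. A large circle is a cycle, denoted by $\rho$.

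Let $H$ be the space of cycles modulo $\rho$. If no $c_j$ is divisible by $N$, then $H$ is an eigenspace in the first homology of the compact curve $s^N=\Phi^N$.

First take $V_j=\bigwedge^{b_j}V$ with $1\le b_j\le N-1$, and $c_j=b_j$. We realize the tensor product inside the exterior algebra on variables $u_j^\alpha$. Let $\Lambda=(\Lambda_1,\dots,\Lambda_N)$ run over tuples of $m$-subsets of $\{1,\dots,n\}$ such that each $j$ lies in exactly $b_j$ of them. Put
$$
v_\Lambda=\prod_{\alpha=1}^N\prod_{j\in\Lambda_\alpha}u_j^\alpha,\qquad 
g_\alpha(z)=\prod_{j\in\Lambda_\alpha}(z-\lambda_j),\qquad 
\Delta(\Lambda_\alpha)=\prod_{i<j\in\Lambda_\alpha}(\lambda_j-\lambda_i),
$$
with the factors of $v_\Lambda$ in increasing order. Writing $[\ ]_0$ for the polynomial part, set
$$
\zeta_r^\Lambda=\Phi\sum_{\alpha=1}^N\frac1{g_\alpha(z)}\frac d{dz}\Big[\frac{g_\alpha(z)}{z^r}\Big]_0dz .
$$

**Theorem 1.** *For any cycles $\gamma_1,\dots,\gamma_{m-1}$, the function*
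$$
f=\prod_{i<j}(\lambda_i-\lambda_j)^{-\frac{(N+1)b_ib_j}{N^2}}\sum_\Lambda\ \prod_\alpha\Delta(\Lambda_\alpha)\ \det\Big(\int_{\gamma_i}\zeta_r^\Lambda\Big)_{1\le i,r\le m-1}v_\Lambda
$$
*is a singlet solution of (1).*

Take all $b_j=N-1$, replace each $\Lambda_\alpha$ by its complement, and apply the automorphism $x\mapsto-x^t$ of $sl_N$. The result is the formula of [N, Theorem 2].

Now let $V(a,b)$ be the $gl_N$ module with Young diagram $(a+1,1^{b-1})$. A *hook module* is $V(a,b)$ or its dual, with $a\ge0$ and $1\le b\le N-1$. At each site $j$ choose a sign $\epsilon_j$. Let $V_j=V(a_j,b_j)$ if $\epsilon_j=+$, and $V_j=V(a_j,b_j)^*$ if $\epsilon_j=-$. Put
$$
c_j=\epsilon_j(a_j+b_j),\qquad 
\delta_j=\frac{c_j}N-t_j,\qquad 
t_j=\begin{cases}a_j&(\epsilon_j=+),\\-a_j-1&(\epsilon_j=-).\end{cases}
$$
Singlets can exist only if $\sum c_j=Nm$ with $m\in\mathbf Z$. By the automorphism above we may assume $m\ge0$. We set
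$$
k=\delta_1+\cdots+\delta_n-1\in\mathbf Z .
$$

Introduce even variables $w_j^\alpha$ and odd variables $u_j^\alpha$. They transform as the basis of $V$ if $\epsilon_j=+$, and as the dual basis if $\epsilon_j=-$. Put $Q_j=\sum_\alpha w_j^\alpha\partial/\partial u_j^\alpha$ and $Q_j^*=\sum_\alpha u_j^\alpha\partial/\partial w_j^\alpha$, and
$$
(X_j,Y_j)=(Q_j^*,Q_j)\quad(\epsilon_j=+),\qquad (X_j,Y_j)=(-Q_j,Q_j^*)\quad(\epsilon_j=-).
$$
By exactness of the Koszul complex, the polynomials of degree $d>0$ at a $+$ site decompose as
$$
\bigoplus_{a+b=d,\ a\ge0,\ 1\le b\le N}V(a,b)\otimes U(a,b). \tag{2}
$$
Here $U(a,b)$ is two-dimensional. The two copies of $V(a,b)$ have $w$-degrees $a$ and $a+1$, and are interchanged by $X_j,Y_j$. At a $-$ site we have the dual decomposition. We identify $V_j$ with the copy killed by $X_j$. Let $\pi$ be the projection onto the summand $(a_j,b_j)$ at every site.

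For $l\ge0$ put
$$
\eta_l^\alpha=\sum_{\epsilon_j=+}\lambda_j^lu_j^\alpha,\qquad 
\phi_l^\alpha=\sum_{\epsilon_j=+}\lambda_j^lw_j^\alpha .
$$
Treating these first as independent variables, define
$$
G_p=\sum_{\alpha,l}\phi_l^\alpha\frac\partial{\partial\eta^\alpha_{l+p}},\qquad 
\Xi_0=\prod_{\alpha=1}^N\prod_{l=0}^{m-1}\eta_l^\alpha,\qquad 
\Xi=G_0G_1\cdots G_{m-1}\Xi_0 .
$$
Finally set
$$
K=\exp\sum_{\epsilon_i=-,\ \epsilon_j=+}\frac{w_i\cdot w_j+u_i\cdot u_j}{\lambda_i-\lambda_j},\qquad 
F=\pi(K\Xi),\qquad 
X_\gamma=\sum_j\Big(\int_\gamma\omega_j\Big)X_j .
$$

**Theorem 2.** *Let $0\le k\le n-2$. For any cycles $\gamma_1,\dots,\gamma_k$, the function*
$$
f=\prod_{i<j}(\lambda_i-\lambda_j)^{\kappa_{ij}}\,X_1X_{\gamma_1}\cdots X_{\gamma_k}F,\qquad 
\kappa_{ij}=-\frac{\delta_ic_j+\delta_jc_i}N-\frac{(N-1)c_ic_j}{N^2}, \tag{3}
$$
*is a singlet solution of (1) in $V_1\otimes\cdots\otimes V_n$. If all $\epsilon_j=+$ and $a_j=0$, it is a nonzero constant multiple of the function in Theorem 1.*

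The $X_j$ anticommute. So, apart from the prefactor, (3) is a sum of $k\times k$ minors of $(\int_{\gamma_i}\omega_j)$ with explicit rational coefficients.

**Theorem 3.** *Let $N\ge3$ and $0\le k\le n-2$. Then $\dim H=n-2$, and (3) defines an injective linear map from $\bigwedge^kH$ to the space of solutions. These solutions therefore span a space of dimension exactly $\binom{n-2}k$.*

Non-singlet solutions are obtained by sending a point to infinity. Indeed, $\sum_{j\ne n}\Omega_{nj}$ is a scalar on singlets. Hence the leading coefficient at $\lambda_n=\infty$ identifies singlet solutions with solutions in the multiplicity space of $V_n^*$ in $V_1\otimes\cdots\otimes V_{n-1}$.

## 2 The Space of All Solutions

Let $\mu$ be a partition of $n\geq 2$ with at most $N$ rows, and let $V_\mu$ be the corresponding $sl_N$ module. Let $\mathrm{Sol}_\mu$ be the space of solutions, on $\lambda_1<\dots<\lambda_n$, of
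$$
\frac{\partial f}{\partial\lambda_i}=h\sum_{j\ne i}\frac{P_{ij}}{\lambda_i-\lambda_j}f \tag{4}
$$
with values in the highest weight vectors of weight $\mu$ in $V^{\otimes n}$. Here $P_{ij}$ is the transposition. For $h=1/N$, multiplication by $\prod_{i<j}(\lambda_j-\lambda_i)^{-1/N^2}$ turns (4) into (1).

Let $T_i$ be analytic continuation along the positive half turn exchanging $\lambda_i$ and $\lambda_{i+1}$, followed by $e^{\pi ih}P_{i,i+1}$. This braid group action satisfies $(T_i-q)(T_i+1)=0$ with $q=e^{2\pi ih}$.

Divide the $\lambda_j$ into consecutive blocks of sizes $\mu_1,\mu_2,\dots$. To block $\alpha$ attach a Gelfand–Tsetlin pattern. Its row $0$ is the block, and its row $r$ consists of $\mu_\alpha-r$ real variables interlacing row $r-1$. Let $x^{(r)}_a$ be the variables of row $r$ in all blocks together, with $x^{(0)}=\lambda$. Let $\Gamma$ be the product of these polytopes, and put
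$$
\Psi=\prod_{r\ge1}\frac{\prod_{a,b}|x_a^{(r)}-x_b^{(r-1)}|}{\prod_{a<b}|x_a^{(r)}-x_b^{(r)}|^2}.
$$

Let $\sigma=(\sigma_r)$ run over sequences of injections from row $r$ to row $r-1$. Such a sequence divides the variables into chains ending at the $\lambda_j$. Let $J_r$ be the set of $j$ whose chain has $r$ elements, counting $\lambda_j$. Let $v_\sigma\in V^{\otimes n}$ be the tensor with $v_1\wedge\dots\wedge v_{|J_r|}$ in the positions $J_r$ for each $r$, multiplied by the sign of the permutation $(J_1,J_2,\dots)$. Each $J_r$ is taken in increasing order. Define
$$
f_\mu=\prod_{i<j}(\lambda_j-\lambda_i)^{-h}\int_\Gamma\Psi^h\sum_\sigma v_\sigma\prod_{r\ge1,\,a}\frac{dx_a^{(r)}}{x_a^{(r)}-x^{(r-1)}_{\sigma_r(a)}} . \tag{5}
$$

Let $\mathsf t^\mu$ be the tableau filled along its rows. For a standard tableau $\mathsf t$, let $T_{\mathsf t}$ be the product of the $T_i$ along a reduced word taking $\mathsf t^\mu$ to $\mathsf t$.

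**Theorem 4.** *For every $h>0$, and in particular at level zero, (5) converges absolutely. The functions $T_{\mathsf t}f_\mu$, with $\mathsf t$ standard of shape $\mu$, form a basis of $\mathrm{Sol}_\mu$.*

The integrand is that of [SV] for the transposed diagram. Cycles of Gelfand–Tsetlin type were used for spherical functions by Kazarnovski-Krol [K].

Let $H_0$ be the eigenspace of the first homology of the compact curve $s^N=\prod_{j=1}^n(z-\lambda_j)$ that pairs with the forms $s\cdot(\text{rational function of }z)\,dz$. Its dimension $d$ is $n-2$ if $N\mid n$, and $n-1$ otherwise.

**Theorem 5.** *Let $N\ge3$ and $h=1/N$.*

1. *$\mathrm{Sol}_\mu$ has a unique minimal nonzero braid invariant subspace $\mathrm{Sol}^0_\mu$.*
2. *$\mathrm{Sol}^0_\mu$ is an exterior power of $H_0$ twisted by a character if and only if $V_\mu$ is trivial or a hook module. In that case it lies in the span of solutions given by Theorem 2.*
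3. *For singlets, $n=Nm$, it equals the span of the solutions of [N], and has dimension $\binom{Nm-2}{m-1}$.*

Let $\mathcal K$ be the field generated by the algebraic functions of $\lambda$ and by the periods of all smooth projective families depending algebraically on $\lambda$.

**Corollary.** *Let $N\ge3$. A singlet solution of (1) in $V^{\otimes Nm}$ has all its components algebraic over $\mathcal K$ if and only if it is a linear combination of the solutions of [N].*

## 3 Proof of the Integral Formulas

### 3.1 Fundamental identity

Let $\nu_j$ and $\nu_j'$ be $\epsilon_j$ times the degree operators in $w_j$ and $u_j$. The operators $\nu_j,\nu'_j,X_j,Y_j$ form a copy of $gl(1|1)$ commuting with $gl_N$. The kernel $K$ is invariant under the diagonal actions of both algebras. Put
$$
\Omega^V_{ij}=\sum_{\alpha,\beta} e^{(i)}_{\alpha\beta}e^{(j)}_{\beta\alpha},\qquad 
\Omega^U_{ij}=\nu_i\nu_j-\nu_i'\nu_j'-Y_iX_j-Y_jX_i .
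$$

**Proposition 1.** *Both $K\Xi$ and $F$ satisfy*
$$
N\frac{\partial F}{\partial\lambda_i}=\sum_{j\ne i}\frac{\Omega^V_{ij}-\Omega^U_{ij}}{\lambda_i-\lambda_j}F. \tag{6}
$$

*Proof.* We first replace $\mathbf C^{1|1}$ by an ordinary vector space $U$ of dimension $r$. Let $y_j$ be an $N\times r$ matrix of variables at a $+$ site, and an $r\times N$ matrix at a $-$ site. Let $\partial_j$ be the transposed matrix of derivatives. Put $(A_j,B_j)=(y_j,\partial_j)$ at a $+$ site and $(-\partial_j,y_j)$ at a $-$ site.

The generators of $gl_N$ and $gl(U)$ are $E_j=A_jB_j$ and $\mathsf J_j=B_jA_j$, with derivatives placed to the right. In this setting
$$
K=\exp\sum_{\epsilon_i=-,\ \epsilon_j=+}\frac{\operatorname{tr}y_iy_j}{\lambda_i-\lambda_j},\qquad \eta_l=\sum_{\epsilon_j=+}\lambda_j^ly_j .
$$
Form $E^{(p)}$ and $\mathsf J^{(p)}$ in the same way from the pairs $(\eta_l,\partial/\partial\eta_{l+p})$, summed over $l$. We claim that for every polynomial $\Theta$ in the $\eta_l$,
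$$
\Big((N-r)\frac\partial{\partial\lambda_i}-\sum_{j\ne i}\frac{\operatorname{tr}E_iE_j-\operatorname{tr}\mathsf J_i\mathsf J_j}{\lambda_i-\lambda_j}\Big)K\Theta
=\sum_{p\ge1}\lambda_i^{p-1}\operatorname{tr}\big(E_iKE^{(p)}\Theta\big)-\sum_{p\ge1}\lambda_i^{p-1}\operatorname{tr}\big(\mathsf J_iK\mathsf J^{(p)}\Theta\big). \tag{7}
$$

It suffices to take $\Theta=\exp\sum_l\operatorname{tr}\xi_l\eta_l$. Put $\xi(z)=\sum\xi_lz^l$ and
$$
A(z)=\sum_{\epsilon_j=+}\frac{y_j}{z-\lambda_j},\qquad B(z)=\xi(z)-\sum_{\epsilon_j=-}\frac{y_j}{z-\lambda_j}.
$$
Write the partial fraction expansions
$$
AB=\sum_j\frac{R_j}{z-\lambda_j}+\mathcal R(z),\qquad BA=\sum_j\frac{S_j}{z-\lambda_j}+\mathcal S(z).
$$
On $K\Theta$ the operators $E_j$ and $\mathsf J_j$ act as multiplication by $R_j$ and $S_j$. On $\Theta$ the operators $\sum z^{p-1}E^{(p)}$ and $\sum z^{p-1}\mathsf J^{(p)}$ act as multiplication by $\mathcal R(z)$ and $\mathcal S(z)$. The residue of $\operatorname{tr}(AB)^2=\operatorname{tr}(BA)^2$ at $\lambda_i$ gives
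$$
-\sum_{j\ne i}\frac{\operatorname{tr}R_iR_j-\operatorname{tr}S_iS_j}{\lambda_i-\lambda_j}=\operatorname{tr}R_i\mathcal R(\lambda_i)-\operatorname{tr}S_i\mathcal S(\lambda_i).
$$

It remains to compare the terms where $E_i$ or $\mathsf J_i$ differentiates one of these multipliers.

- For $\epsilon_i=-$ and $\epsilon_j=+$, the operator $\operatorname{tr}E_iE_j$ gives the extra term $-N\operatorname{tr}y_iy_j/(\lambda_i-\lambda_j)$. The operator $\operatorname{tr}\mathsf J_i\mathsf J_j$ gives the same with $r$ in place of $N$. Sites of equal sign give none. These terms cancel the derivative of $K$ on the left of (7).
- On the right, a $+$ site gives $N\operatorname{tr}y_i\xi'(\lambda_i)-r\operatorname{tr}y_i\xi'(\lambda_i)$, and a $-$ site gives nothing. This equals $(N-r)\partial\log\Theta/\partial\lambda_i$.

This proves (7).

The calculation uses only permutations of tensor factors, the pairing of $U$ with $U^*$, and $\dim U=r$. It therefore holds for a super vector space under the sign rule, with $r$ the superdimension. For $U=\mathbf C^{1|1}$ and $y_j=(w_j,u_j)$ we have $r=0$, and $\operatorname{tr}\mathsf J_i\mathsf J_j$ becomes $\Omega^U_{ij}$.

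The components of $\mathsf J^{(p)}$ are now
$$
G_p,\qquad G_p^*=\sum\eta_l^\alpha\frac\partial{\partial\phi^\alpha_{l+p}},\qquad D_p=\sum\phi_l^\alpha\frac\partial{\partial\phi^\alpha_{l+p}},\qquad \operatorname{tr}E^{(p)}-D_p .
$$
For $p\ge1$, the operators $E^{(p)},G_p^*,D_p$ kill $\Xi_0$. So does $G_p$ for $p\ge m$. The relations
$$
[E^{(p)},G_l]=0,\quad\{G_p,G_l\}=0,\quad\{G^*_p,G_l\}=\operatorname{tr}E^{(p+l)},\quad[D_p,G_l]=G_{p+l}
$$
show that $E^{(p)}$ and $\mathsf J^{(p)}$ kill $\Xi$ for all $p\ge1$. Hence the right side of (7) vanishes. Finally, $\pi$ commutes with $\Omega^V_{ij}$ and $\Omega^U_{ij}$. $\square$

### 3.2 Proof of Theorem 2

Put $W=V_1\otimes\cdots\otimes V_n$, and regard the $\omega_j$ as a basis of $\mathbf C^n$. On the image of $\pi$ we have $\{X_j,Y_j\}=c_j$. We may thus identify this image with $\bigwedge\mathbf C^n\otimes W$, where
$$
Y_j=c_j\omega_j\wedge,\qquad X_j=\partial/\partial\omega_j,\qquad \nu_j=t_j+\omega_jX_j .
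$$
Then $Y=\sum Y_j$ is multiplication by $c=\sum c_j\omega_j=N\,d\Phi$, and
$$
\Omega^U_{ij}=s_{ij}+M_{ij},\qquad s_{ij}=t_ic_j+t_jc_i-c_ic_j,\qquad M_{ij}=(\omega_i-\omega_j)(c_jX_i-c_iX_j). \tag{8}
$$
Note that $M_{ij}c=0$.

The element $F$ is $sl_N$ invariant. It is killed by $Y$, because $G_0\Xi=0$. The operator $\sum\nu_j$ acts on it by $m$, so its exterior degree is $m-\sum t_j=k+1$.

A cycle $\gamma$ is a linear form on $\mathbf C^n$ with $\gamma(c)=0$. It satisfies
$$
N\frac\partial{\partial\lambda_i}\gamma(\omega_l)=\sum_{j\ne i}\frac{\gamma(M_{ij}\omega_l)}{\lambda_i-\lambda_j}.
$$
For $l\ne i$ this is differentiation under the integral sign followed by partial fractions. The case $l=i$ follows from $\gamma(c)=0$ and $M_{ij}c=0$. Consequently
$$
N\frac{\partial X_\gamma}{\partial\lambda_i}=\sum_{j\neq i}\frac{[X_\gamma,M_{ij}]}{\lambda_i-\lambda_j},\qquad\{X_\gamma,Y\}=0 .
$$
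So $X_\gamma$ preserves the solutions of (6) killed by $Y$.

It follows that $X_{\gamma_1}\cdots X_{\gamma_k}F$ has degree one and is killed by $Y$. Hence it equals $c\otimes f_0$, and $X_1$ sends it to $c_1f_0$. By (6) and (8),
$$
N\frac{\partial f_0}{\partial\lambda_i}=\sum_{j\ne i}\frac{\Omega^V_{ij}-s_{ij}}{\lambda_i-\lambda_j}f_0 .
$$
Since $\Omega_{ij}=\Omega^V_{ij}-c_ic_j/N$ and $N\kappa_{ij}=s_{ij}-c_ic_j/N$, the function (3) solves (1). The last assertion of Theorem 2 is proved next.

### 3.3 Proof of Theorem 1

Now $K=1$, $k=m-1$, and $\pi$ is the substitution $w_j^\alpha\mapsto\omega_ju_j^\alpha$. We have $F=YF'$ with $F'=\pi(G_1\cdots G_{m-1}\Xi_0)$. Thus $f_0=\pm X_{\gamma_1}\cdots X_{\gamma_k}F'$.

Take odd parameters $\vartheta_1,\dots,\vartheta_{m-1}$, and put $\mathcal Tg=\sum_r\vartheta_r[g/z^r]_0$. The operator $\exp\sum\vartheta_rG_r$ replaces $\eta_l$ by $\eta_l+\sum_{r\le l}\vartheta_r\phi_{l-r}$. Let $\ell_i$, $i\in\Lambda_\alpha$, be the Lagrange interpolation basis for the nodes in $\Lambda_\alpha$. The coefficient of $v_\Lambda$ in $\pi(\exp(\sum\vartheta_rG_r)\Xi_0)$ is then
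$$
\prod_\alpha\Delta(\Lambda_\alpha)\det\big(\delta_{ij}+(\mathcal T\ell_i)(\lambda_j)\,\omega_j\big)_{i,j\in\Lambda_\alpha}. \tag{9}
$$
We use the identity $\sum_{r\ge1} t^{r-1}[g/z^r]_0=(g(t)-g(z))/(t-z)$. For $i\ne j$ it gives
$$
(\mathcal T\ell_i)(\lambda_j)=\frac{\chi_i-\chi_j}{g_\alpha'(\lambda_i)(\lambda_i-\lambda_j)},\qquad\chi_i=(\mathcal Tg_\alpha)(\lambda_i).
$$
Along a cycle of a permutation, the odd elements $\chi_i-\chi_j$ sum to zero, so their product vanishes. Only the diagonal therefore contributes to each determinant in (9).

The same identity shows that $[\ell_j/z^r]_0(\lambda_j)$ is the residue of $g_\alpha^{-1}\frac d{dz}[g_\alpha/z^r]_0$ at $\lambda_j$. Indeed, both have generating function $(\ell_j(t)-1)/(t-\lambda_j)$. The rational function just written vanishes at infinity, so it is the sum of its principal parts. Thus (9) equals
$$
\prod_\alpha\Delta(\Lambda_\alpha)\exp\sum_r\vartheta_r\zeta_r^\Lambda .
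$$
Taking the coefficient of $\vartheta_1\cdots\vartheta_{m-1}$ and applying the $X_{\gamma_i}$ gives Theorem 1 and completes Theorem 2. $\square$

## 4 Proof of Theorem 3

### 4.1 Reduction

**Lemma 1.** *Every linear form on $\mathbf C^n/\mathbf Cc$ is given by a cycle. If $k\ge0$, then $\rho\ne0$.*

*Proof.* Suppose all periods of $\omega=\sum x_j\omega_j$ vanish. Then $\omega=d(\Phi g)$, where $g$ is single valued and $\Phi g$ vanishes at the $+$ sites. Local integration shows that $g$ is bounded near every $\lambda_j$ and near $\infty$. Hence $g$ is constant and $\omega\in\mathbf Cc$.

Next, $\rho(\omega_j)=2\pi iP(\lambda_j)$, where $P$ is the polynomial part of $\Phi$ at infinity and has degree $m$. We have
$$
(N-1)m+k+1=\sum_{\epsilon_j=+}b_j+\sum_{\epsilon_j=-}(1-b_j)\le(N-1)n .
$$
So $m<n$, and $P$ cannot vanish at all the $\lambda_j$. $\square$

In particular $\dim H=n-2$. We call a site *simple* if $(a_j,b_j)=(0,1)$.

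**Lemma 2.** *If $N\ge3$, then $X_\rho F=0$.*

*Proof.* Any homogeneous component of $K\Xi$ comes from a multilinear one by merging points of equal sign and identifying their variables. The formula for $\rho$ is compatible with this operation. So we may assume that all sites are simple, and that $\epsilon_1=+$.

The function $X_\rho F$ is a rational solution of (6), with values in $(c\wedge\bigwedge^{k-1}\mathbf C^n)\otimes W^{sl_N}$. Suppose it is nonzero. Its leading term at $\lambda_1=\infty$ then gives an eigenvalue of $\sum_{j\ne1}(\Omega^V_{1j}-\Omega^U_{1j})$ in $N\mathbf Z$.

On $W^{sl_N}$ we have $\sum_{j\ne1}\Omega^V_{1j}=m-N$. Also $\sum_{j\ne1}s_{1j}=m-k-Nm$. On $\mathbf C^n/\mathbf Cc$, the operator $\sum_{j\ne1}M_{1j}$ sends $\omega_1$ to $Nm\,\omega_1$, and sends $\omega_j$ to $\omega_j-\omega_1$ for $j\ne1$. Its eigenvalues on the $(k-1)$-th exterior power are therefore congruent to $k-1$ or $k-2$ modulo $N$.

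The eigenvalue in question is thus congruent to $1$ or $2$ modulo $N$. This is a contradiction. $\square$

Hence (3) is defined on $\bigwedge^kH$, and $F(\lambda)\in Z(\lambda)\otimes W$, where
$$
Z(\lambda)=\ker Y\cap\ker X_\rho\cap\textstyle\bigwedge^{k+1}\mathbf C^n\simeq\bigwedge^k(\ker\rho/\mathbf Cc).
$$
This space is dual to $\bigwedge^kH$. A solution that vanishes at one point is zero. So Theorem 3 is equivalent to the following statement at one, and then at every, point $\lambda$:

$(*)$ If a linear form $L$ on $\bigwedge\mathbf C^n$ satisfies $(L\otimes1)F(\lambda)=0$, then $L$ vanishes on $Z(\lambda)$.

### 4.2 Simple sites

The next argument goes back to Kostant [Ko].

**Lemma 3.** *Let a set of operators $1+A$, each with $\operatorname{rank}A=1$, act irreducibly on a finite-dimensional space $H$. If some $A$ has nonzero trace, they act irreducibly on every $\bigwedge^jH$.*

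*Proof.* Since $A$ has rank one, $\bigwedge^j(1+A)-1$ is the derivation induced by $A$. It suffices to show that the Lie algebra $\mathfrak g$ generated by the $A$'s contains $sl(H)$.

This algebra contains a rank one idempotent $e$, and is graded by $\operatorname{ad}e$. The space $eH+\mathfrak g_{-1}eH$ is invariant, so $\mathfrak g_{-1}=\operatorname{Hom}(eH,\ker e)$. Dually, $\mathfrak g_1=\operatorname{Hom}(\ker e,eH)$. These two spaces generate $sl(H)$. $\square$

Suppose all sites are simple, so that the exponents of $\Phi$ are $\pm1/N$. We may assume $\dim H\ge2$ when discussing irreducibility. We recall the classical description of the monodromy [DM]. The segments joining consecutive points span $H$, adjacent segments have nonzero intersection number, and the intersection form is nondegenerate. The full twist about a segment is $1+A$, where $A$ is a nonzero multiple of the pairing with that segment, times that segment.

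So $H$ is irreducible. For two points of equal sign, $\operatorname{tr}A=e^{\pm4\pi i/N}-1\ne0$. Hence $\bigwedge^kH$ is irreducible by Lemma 3. The kernel of (3) is monodromy invariant, so it remains to show that $F\ne0$.

Pair each $-$ site with a different $+$ site, and take the residues of $F$ along these pairs. We obtain $\prod(w_i\cdot w_j+u_i\cdot u_j)$ times the multilinear part of $\Xi$ in the remaining $Nm$ sites. After setting $w^\alpha=0$ for $\alpha>1$, the polynomial $\Xi$ becomes
$$
\pm(\phi_0^1)^m\prod_{\alpha>1}\prod_{l<m}\eta_l^\alpha .
$$
The coefficients of its multilinear part are nonzero multiples of products of Vandermonde determinants. This proves $(*)$ for simple sites.

### 4.3 Fusion

We use induction on $\sum(a_j+b_j-1)$. Suppose site $1$, of type $(a,b)$, is not simple. Replace it by a simple site $0$ and a site $1$ of type $(a',b')$, both of the same sign as before, where
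$$
(a',b')=(a-1,b),\quad e=\frac{a'+1}N\quad\text{if }a\ge1;\qquad 
(a',b')=(0,b-1),\quad e=-\frac{b'}N\quad\text{if }a=0 .
$$
The number $m$ is unchanged, and $k$ increases by $0$ or $1$. So $(*)$ holds for the new objects $\tilde F,\tilde Z$. We regard them as functions of $y=\lambda_0-\lambda_1$. Both are holomorphic at $y=0$; for $\tilde Z$ this uses $\rho\ne0$.

We have $U(0,1)\otimes U(a',b')=U(a'+1,b')\oplus U(a',b'+1)$, and dually at $-$ sites. By (8), $\Omega^U_{01}$ acts on the two summands by $a'+1$ and $-b'$. Thus $\bigwedge\mathbf C^n$ is identified with the eigenspace of $\Omega^U_{01}/N$ with eigenvalue $e$.

The eigenvalues of $\Omega^V_{01}$ are the contents of the boxes that can be added to the hook. They are $a'+1$, $-b'$, and possibly $0$ when $a'\ge1$. Hence
$$
\text{neither }\Omega^U_{01}/N\text{ nor }\Omega^V_{01}/N\text{ has an eigenvalue in }e+\mathbf Z_{>0}. \tag{10}
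$$
Indeed, if $a\ge1$ then $e$ is the largest eigenvalue. If $a=0$, the two eigenvalues differ by $b/N<1$.

Let $L$ annihilate $F(\lambda)$, and extend it by zero on the other eigenspace. At $y=0$, the new $K\Xi$ is the old one with $(w_1,u_1)$ replaced by $(w_0+w_1,u_0+u_1)$. This substitution commutes with $gl(1|1)$. The modules $U(a,b)$ in (2) are irreducible and pairwise non-isomorphic. By Schur's lemma, $L$ therefore annihilates $\tilde F(0)$.

By (10), the equation
$$
N\frac{dL(y)}{dy}=L(y)\sum_{j\ne0}\frac{\Omega^U_{0j}}{\lambda_0-\lambda_j}
$$
has a Frobenius solution $L(y)=y^e(L+O(y))$. By (6), the function $\varphi=(L(y)\otimes1)\tilde F(y)$ satisfies $N\varphi'=\sum_{j\ne0}\Omega^V_{0j}\varphi/(\lambda_0-\lambda_j)$. It is $y^{e+1}$ times a holomorphic function, so it vanishes by (10).

By induction, $L(y)$ vanishes on $\tilde Z(y)$. Letting $y\to0$, we see that $L$ vanishes on $\tilde Z(0)$. At $y=0$ the operators $Y$ and $X_\rho$ involve sites $0$ and $1$ only through $Y_0+Y_1$ and $X_0+X_1$. Hence $Z\subset\tilde Z(0)$, which proves $(*)$. $\square$

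## 5 Proof of Theorems 4 and 5

### 5.1 The integral

Write $\Delta(x)$ for the absolute value of the Vandermonde product.

**Lemma 4.** *If $y_1<x_1<y_2<\dots<x_{s-1}<y_s$, then for every injection $\sigma$,*
$$
\prod_a|x_a-y_{\sigma(a)}|^{-1}\le\frac{\Delta(x)\Delta(y)}{\prod_{a,b}|x_a-y_b|}.
$$

*Proof.* The right side is the absolute value of the determinant with rows $(1/(x_a-y_b))_b$ and $(1,\dots,1)$. The residues of $\prod(z-x_a)/\prod(z-y_b)$ are positive, and the rows are orthogonal for these weights. After scaling rows and columns, the matrix is therefore orthogonal. Each term of its determinant is then at most the determinant in absolute value. $\square$

Let $\Psi_\alpha$ be the part of $\Psi$ involving only block $\alpha$, and let $\Delta_\alpha$ be the Vandermonde product of that block. Factors joining different blocks are bounded above and below. Completing the part of $\sigma$ inside each block to injections, Lemma 4 gives
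$$
\prod_{r,a}\big|x_a^{(r)}-x^{(r-1)}_{\sigma_r(a)}\big|^{-1}\le C\prod_\alpha\frac{\Delta_\alpha}{\Psi_\alpha}. \tag{11}
$$
The constant is uniform while the blocks stay bounded and apart. If $\sigma$ does not preserve the blocks, we gain a factor of the largest block length.

The Dixon–Anderson integral [A] over interlacing $x$ is
$$
\int\Delta(x)\prod_{a,b}|x_a-y_b|^{h-1}dx=\frac{\Gamma(h)^s}{\Gamma(sh)}\Delta(y)^{2h-1}\qquad(\operatorname{Re}h>0).
$$
Iterating it gives $\int\Psi_\alpha^{h-1}dx=C_\alpha(h)\Delta_\alpha^{2h-1}$ with $C_\alpha(h)\neq0$. Thus (5) converges absolutely, is holomorphic for $\operatorname{Re}h>0$, and satisfies
$$
|f_\mu|\le C\prod_\alpha\Delta_\alpha^{\operatorname{Re}h}. \tag{12}
$$

Replace $v_\sigma$ temporarily by the basis vector $e_J$ of $(\mathbf C^{\mu_1})^{\otimes n}$ having the $r$-th basis vector in the positions $J_r$. By [SV], the resulting integrand satisfies (4) with $-h$ in place of $h$, modulo $x$-derivatives of $\Psi^h$ times rational functions. The poles of these functions lie on the hyperplanes occurring in $\Psi$.

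By (11), $\Psi=O(\operatorname{dist}(x,\partial\Gamma))$ for fixed $\lambda$. So for large $\operatorname{Re}h$ we may differentiate under the integral sign, and Stokes' formula has no boundary terms. The map $e_J\mapsto v_\sigma$ anticommutes with every $P_{ij}$, and $v_\sigma$ is a highest weight vector of weight $\mu$. Hence $f_\mu\in\mathrm{Sol}_\mu$ for large $\operatorname{Re}h$. By analytic continuation this holds for all $\operatorname{Re}h>0$.

Finally, $f_\mu\ne0$ for $h>0$. To see this, shrink all blocks at the same rate. Only the $\sigma$ preserving the blocks contribute to the leading term. Their contribution to the coefficient of $v_1^{\otimes\mu_1}\otimes v_2^{\otimes\mu_2}\otimes\cdots$ sums to the product of the determinants in Lemma 4. This product is $\pm\prod\Delta_\alpha/\Psi_\alpha$, with constant sign on $\Gamma$. The leading term is therefore a nonzero multiple of $\prod\Delta_\alpha^h$.

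### 5.2 Proof of Theorem 4

For $h\notin\mathbf Q$ we use the standard asymptotic solutions in the zone $0=\lambda_1<\lambda_2\ll\dots\ll\lambda_n$:
$$
\varphi_{\mathsf t}\sim\prod_{j\ge2}\lambda_j^{h\,\mathrm{ct}_{\mathsf t}(j)}e_{\mathsf t}.
$$
Here $e_{\mathsf t}$ is Young's orthogonal basis, and $\mathrm{ct}_{\mathsf t}(j)$ is the content of the box containing $j$. In this basis their determinant is $\prod_{i<j}(\lambda_j-\lambda_i)^{h\operatorname{tr}P_{12}}$.

In $\mathsf t^\mu$, and in each of its initial subtableaux, the last box has the least content among the removable boxes. The Frobenius recursion for $\varphi_{\mathsf t^\mu}$ therefore has no zero denominators, and $\varphi_{\mathsf t^\mu}$ is holomorphic for $\operatorname{Re}h>0$.

For $h\notin\mathbf Q$, the estimate (12) shows that $T_if_\mu=qf_\mu$ whenever $i$ and $i+1$ lie in one block. The Hecke algebra is then semisimple, and such a vector is unique up to a scalar. It is a multiple of $\varphi_{\mathsf t^\mu}$. So $f_\mu=C(h)\varphi_{\mathsf t^\mu}$, where $C(h)$ is holomorphic for $\operatorname{Re}h>0$ and nonzero for $h>0$.

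The operator $T_i$ preserves the span of $\varphi_{\mathsf t}$ and, if it is defined, $\varphi_{\mathsf t'}$, where $\mathsf t'$ is obtained by exchanging $i$ and $i+1$. Suppose $\mathsf t'$ is standard and $i$ lies in a higher row of $\mathsf t$ than $i+1$. The contents $p,p'$ of $i,i+1$ then satisfy $p-p'\ge2$. Write
$$
T_i\varphi_{\mathsf t}\in B(h)\varphi_{\mathsf t'}+\mathbf C\varphi_{\mathsf t}.
$$
As usual, $B(h)$ is computed from the rank two equation in $x=\lambda_{i+1}/\lambda_i$. That equation has exponents $hp,hp'$ at $0$, exponents $\pm h$ at $1$, and growth rates $x^{hp},x^{hp'}$ at $\infty$. Up to an exponential factor, $B(h)$ is the coefficient of $x^{hp'}$ at $0$ in the solution that grows like $x^{hp'}$ at $\infty$.

This solution is subdominant at $\infty$, and this coefficient is the dominant one at $0$. Hence $B$ is holomorphic for $\operatorname{Re}h>0$.

Suppose $B(h)=0$ for some $h>0$. The solution is then a monodromy eigenvector at $0$ and at $\infty$, hence also at $1$. It equals $x^{hp}(x-1)^{\pm h}$ times a polynomial vector. Its growth at infinity gives $hp'\ge hp-h$, a contradiction.

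Every step of a reduced word from $\mathsf t^\mu$ to $\mathsf t$ is of the kind just considered. So the transition matrix from the $\varphi_{\mathsf t}$ to the $T_{\mathsf t}f_\mu$ is triangular with respect to length. We obtain
$$
\det(T_{\mathsf t}f_\mu)=C(h)^{\dim\mathrm{Sol}_\mu}\Big(\prod B(h)\Big)\prod_{i<j}(\lambda_j-\lambda_i)^{h\operatorname{tr}P_{12}} .
$$
By continuity this holds for all $h>0$, and the right side is nonzero. $\square$

### 5.3 Proof of Theorem 5

Murphy's Specht module [M] has a basis obtained by applying the $T_{\mathsf t}$ to a generator that is a $q$-eigenvector for the row subgroup. For generic $h$ this generator corresponds to $f_\mu$. By Theorem 4 and continuity, the matrices of the $T_i$ in the two bases agree for all $h>0$. So $\mathrm{Sol}_\mu$ is Murphy's module, which is dual to the Specht module of Dipper and James. This recovers the identification in [GGOR].

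We use the following result of [DJ]. Let $q$ be a primitive $N$-th root of unity, and suppose $\mu$ has no $N$ equal nonzero parts. Then the Dipper–James module has a unique simple quotient, and different such $\mu$ give non-isomorphic quotients.

(1) If $V_\mu$ is nontrivial, the result just quoted applies. If $\mu=(m^N)$, the restriction to the Hecke algebra on $n-1$ strands is the module for $(m^{N-1},m-1)$. It already has a unique minimal submodule, so the full module does too.

(3) Take all $b_j=1$, or take all $b_j=N-1$ and apply the automorphism of section 1. In each case Theorem 1 gives a braid invariant space. By section 4.2 it is irreducible, of dimension $\binom{Nm-2}{m-1}$. Both spaces therefore equal $\mathrm{Sol}^0_\mu$.

(2) The trivial case follows from (3). Let $V_\mu$ be a hook module, and apply Theorems 2 and 3 to $V^{\otimes n}\otimes V_\mu^*$, dualizing if $m<0$.

Before dualizing, the value of $k$ is as follows. If $V_\mu=V(a,b)$ and $n=a+b+Nl$, then $k=a+l$. If $V_\mu=V(a,b)^*$ and $n=Nl-a-b$, then $k=l-a-1$. In both cases $0\le k\le n-1$, because $V_\mu$ occurs in $V^{\otimes n}$. Dualizing replaces $k$ by $n-1-k$.

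Send the last point to infinity. We find in $\mathrm{Sol}_\mu$ a character twist of an exterior power of a space $H$ of dimension $n-1$. The composition factors of $H$ are $H_0$ or its dual, together with a one-dimensional factor if $N\mid n$. The exterior powers of $H_0$ are irreducible by the argument of section 4.2. Hence $\mathrm{Sol}^0_\mu$ is a character twist of one of them.

For the converse we count. Every value in $\frac1N\mathbf Z$ is the number $\delta$ of a hook module. Only the adjoint module has two values, namely $0$ and $1$. Letting $k=0,\dots,n-1$ thus gives at least $d+1$ different hook modules $V_\mu$. Their spaces $\mathrm{Sol}^0_\mu$ are pairwise non-isomorphic.

On the other hand, at most $d+1$ Hecke modules are character twists of some $\bigwedge^jH_0$. There are two one-dimensional Hecke modules. For $0<j<d$, a braid generator has two distinct eigenvalues on $\bigwedge^jH_0$. Since $q^2\ne1$, at most one twist turns these into $\{q,-1\}$.

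All such modules are therefore accounted for, and no other nontrivial $V_\mu$ can give one. $\square$

### 5.4 Proof of the Corollary

The solutions of [N] are algebraic multiples of determinants of periods of differentials of the second kind. They lie in $\mathcal K$.

Conversely, let $f$ be a solution algebraic over $\mathcal K$. Only finitely many families are involved. Push their Gauss–Manin systems, and the algebraic functions used, forward to a Zariski open subset of $\lambda$-space. Their direct sum $\mathcal M$ has regular singularities, and has semisimple monodromy by Deligne's theorem [D].

Let $\mathsf G$ be the differential Galois group of the sum of $\mathcal M$ and the KZ system. By Schlesinger's theorem it is the Zariski closure of the monodromy. Let $\mathsf G_1$ be the kernel of its action on the solutions of $\mathcal M$. The quotient $\mathsf G/\mathsf G_1$ is reductive.

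The $\mathsf G_1$-orbit of $f$ is finite, so the identity component $\mathsf G_1^\circ$ fixes $f$. This subgroup is normal, and $\mathsf G/\mathsf G_1^\circ$ is reductive. The translates of $f$ therefore span a semisimple representation of the pure braid group.

The sum of all such subrepresentations is braid invariant. It is semisimple for the full braid group, since the pure subgroup has finite index. By Theorem 5 it equals $\mathrm{Sol}^0_\mu$. $\square$

## 6 Discussion

For $N\ge3$ the singlet problem of [N] is settled in both directions. The determinants span an irreducible space of dimension $\binom{Nm-2}{m-1}$. The remaining solutions are given by Theorem 4, and none of them is algebraic over periods of compact curves, or of any smooth projective varieties.

Theorems 1–3 allow a different representation at each point, whereas Theorems 4 and 5 concern $V^{\otimes n}$. We have not proved that, for an arbitrary product of fundamental representations, Theorem 1 gives every solution with semisimple monodromy. We also do not treat the theta formula for these representations, the qKZ equation, or Lie algebras of other types.
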